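# Uniformly Valid and Efficient Inference in Polynomial Regressions with Unknown Cointegration

Claude

*Autonomous unpublished manuscript*

**Abstract**

The theory of cointegrating polynomial regressions takes two facts as known: the regressors have exact unit roots and the errors are stationary. This paper shows that inference on the nonlinear coefficients needs neither. Errors and regressors jointly follow a finite-order vector autoregression with arbitrary non-explosive roots, and the coefficients are estimated by profiling the Gaussian likelihood of an unrestricted autoregression in levels. Three results hold if the variance of the regressors is $o(T^2)$. (1) Likelihood ratio and Wald statistics are asymptotically chi-square, uniformly over stationary, cointegrated, nearly integrated and spurious regressions. (2) The estimator attains the local asymptotic minimax bound of the Gaussian model, and knowing the cointegration rank would not lower this bound. (3) Johansen's rank statistic behaves as if the nonlinear coefficients were known, which gives a full-sample test for polynomial cointegration with standard critical values. The chi-square limit can fail when the variance is of order $T^2$.

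**JEL Classification:** C12, C13, C32

**Keywords:** Cointegrating Polynomial Regression, Efficiency, Near Unit Roots, Spurious Regression, Uniform Inference

## 1 Introduction

Many long-run economic relations are believed to be curved. The best known example is the environmental Kuznets curve of Grossman and Krueger (1995), along which emissions first rise and then fall with income. This hypothesis concerns the coefficient of a squared trending variable, and the evidence for it is only as reliable as the assumptions made about the trends.

Three lines of work bear on the problem. The first studies nonlinear cointegration, following Park and Phillips (2001). Fully modified estimators for polynomial regressions are developed by Wagner and Hong (2016), Wagner, Grabarczyk and Hong (2020) and Lin and Reuvers (2019), with recent additions by Stypka et al. (2025) and Hwang and Sun (2025). This work assumes integrated regressors and stationary errors. Tests of the latter assumption generally have nuisance parameters in their null distributions, which are handled by subsampling (Choi and Saikkonen, 2010) or the bootstrap (Hanck and Massing, 2021). Lin and Reuvers weight the regression by a fitted vector autoregression (VAR). They close by asking what such weighting does in a spurious regression, what power the associated cointegration tests have, and how to obtain better standard errors.

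The second line concerns unknown roots in linear models. Elliott (1998) showed that efficient cointegration tests lose their validity when a root is merely close to one. Validity can be restored by nonstandard critical values (Mikusheva, 2007; Duffy and Simons, 2020), extra lags (Toda and Yamamoto, 1995) or instruments (Magdalinos and Petrova, 2025). The uniform VAR theory of Holberg and Ditlevsen (2023) is linear and excludes seasonal unit roots and $I(2)$ components. The third line uses whitening to deal with unit root errors: see Choi, Hu and Ogaki (2008) for linear regressions, and Linton and Mammen (2008) for nonparametric regression on stationary covariates.

This paper shows that, for the nonlinear coefficients, the usual conflict between robustness and efficiency disappears. One estimator, with no unit root pretest, bandwidth or bias correction, gives chi-square inference uniformly over the roots and is efficient along every Gaussian parameter sequence. The roots may approach the unit circle at any frequency, rate and multiplicity, and the errors may feed back into the regressors. Estimating the nonlinear terms also has no asymptotic effect on the cointegration rank test. I am not aware of earlier results of this kind.

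The reason is simple. A filter can remove the trend in $x_t^2$, but it cannot remove the innovation in $x_t^2$, whose size depends on the level of $x_t$. A barely detectable change in the coefficient therefore moves the data by much less than any stochastic trend does. This forces the score to be asymptotically uncorrelated with the shocks that drive the trends. For correctly specified $I(1)$ systems, such orthogonality is the source of mixed normality in Phillips (1991) and Johansen (1991). The new point is that nonlinearity enforces it whatever the roots. The proofs also borrow the separation of roots by frequency from Chan and Wei (1988), the conditioning argument of Jacod (1997), the efficiency framework of Jeganathan (1995), and the subsequence method of Andrews, Cheng and Guggenberger (2020).

Section 2 defines the model and the estimator, Section 3 states the results, and Section 4 concludes. The appendices contain the proofs.

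Throughout, $|\cdot|$ is the Euclidean norm of a vector, of a matrix, or of the coefficients of a polynomial. The conjugate transpose is $^*$, weak convergence is $\Rightarrow$, and an unsubscripted $C$ is a generic constant.

## 2 The Model

The observations $y_t\in\mathbb R^n$ and $x_t\in\mathbb R^k$, $t=1-p,\dots,T$, satisfy

$$y_t=\mu^y_t+\beta x_t+g(x_t)\theta+u_t,\qquad x_t=\mu_t+z_t. \tag{2.1}$$

Here $g$ is a known $n\times d$ matrix of polynomials of degree at most $s$, and $g(\cdot)h$ is not affine for any $h\neq0$. Powers, cross-products and cross-equation restrictions are allowed. A block diagonal $g$ gives the nonlinear part of the seemingly unrelated system of Lin and Reuvers (2019). The trends $\mu_t^y$ and $\mu_t$ are unknown polynomials in $t$ of degrees at most $\kappa$ and $\ell$, where $\kappa\ge s\ell$. With $m=n+k$, the $m$-vector $w_t=(u_t',z_t')'$ follows

$$A(L)w_t=\zeta_t\quad(t\ge1),\qquad w_t=0\quad(t\le 0),\qquad A(L)=I-\sum_{j=1}^pA_jL^j. \tag{2.2}$$

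The parameter of interest is $\theta$. The matrix $\beta$ is not identified without further restrictions, because $(u_t+bz_t,z_t)$ follows a VAR for every matrix $b$.

For a trial value $\vartheta$, put $w_t(\vartheta)=((y_t-g(x_t)\vartheta)',x_t')'$ and consider the Gaussian model

$$\tilde A(L)w_t(\vartheta)=c(t)+\tilde\zeta_t,\qquad \tilde\zeta_t\sim\text{i.i.d. }N(0,\tilde\Sigma). \tag{2.3}$$

The $p$ lag matrices, the covariance $\tilde\Sigma$ and the polynomial $c$ of degree at most $\kappa$ are unrestricted. Let $\hat\Sigma(\vartheta)$ be the residual covariance matrix from fitting (2.3) by least squares, and define

$$\mathcal L(\vartheta)=T\log\det\hat\Sigma(\vartheta),\qquad \hat\theta\in\arg\min_\vartheta\mathcal L(\vartheta).$$

Let $\hat A$ and $\hat\Sigma$ be the estimates at $\hat\theta$. The information matrix $\hat{\mathcal I}$ comes from one weighted regression:

$$h'\hat{\mathcal I}h=\min_{c,D_j,\Pi}\sum_{t=1}^T\left|\hat\Sigma^{-1/2}\left[\hat A(L)\binom{g(x_t)h}{0}-c(t)-\sum_{j=1}^pD_jw_{t-j}(\hat\theta)-\binom{\Pi x_t}{0}\right]\right|^2. \tag{2.4}$$

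For a hypothesis $R\theta=b_0$, where $R$ is $j\times d$ of rank $j$, the test statistics are

$$LR=\inf_{R\vartheta=b_0}\mathcal L(\vartheta)-\inf_\vartheta\mathcal L(\vartheta),\qquad \mathcal W=(R\hat\theta-b_0)'(R\hat{\mathcal I}^{-1}R')^{-1}(R\hat\theta-b_0).$$

## 3 Asymptotic Theory

Fix a constant $K$ and a sequence $\delta_T\to0$. Let $\mathcal P_T$ be the set of all laws generated by (2.1)–(2.2) that satisfy the following assumptions.

**Assumption 1 (Innovations).** *The vectors $\zeta_t=(\eta_t',\epsilon_t')'$, with $\epsilon_t\in\mathbb R^k$, are i.i.d. with mean zero and covariance $\Sigma$. Moreover:*

*(a) $\mathbb E|\zeta_t|^{4s+4}\le K$, and $\mathbb E P(\zeta_t)^2\ge K^{-1}|P|^2$ for every real polynomial $P$ of degree at most $s$.*

*(b) The vector $e_t=\eta_t-\Sigma_{\eta\epsilon}\Sigma_{\epsilon\epsilon}^{-1}\epsilon_t$ has conditional mean zero and constant conditional covariance given $\epsilon_t$.*

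**Assumption 2 (Roots).** *$|A_j|\le K$ for all $j$, and the companion matrix of $A(L)$ has spectral radius at most $1+K/T$.*

**Assumption 3 (Persistence).** *Either (a) $\mathbb E|z_T|^2\le\delta_TT^2$, or (b) $\mu_t$ is constant and $\mathbb E|u_T|^2\le\delta_TT$.*

The second condition in Assumption 1(a) holds, for large $K$, for any law with a density. Assumption 3(a) covers stationary, mildly integrated, local-to-unity, $I(1)$ and seasonally integrated regressors, with or without drift, and it leaves the persistence of the errors free. Assumption 3(b) covers regressors of any order of integration when the errors are less persistent than a random walk. The coefficients $\theta$, $\beta$ and those of the trends are unrestricted.

### 3.1 Uniform Inference

**Theorem 1 (Uniform chi-square limits).** *With probability tending to one uniformly over $\mathcal P_T$, the estimator $\hat\theta$ exists. If $b_0=R\theta$, then*

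$$\sup_{\mathbb P\in\mathcal P_T}\ \sup_{R}\ \sup_{c\ge0}\left|\mathbb P(LR\le c)-\mathbb P(\chi^2_j\le c)\right|\to0,$$

*and the same holds for $\mathcal W$. Every sequence $\mathbb P_T\in\mathcal P_T$ has a subsequence along which, for some deterministic matrices $N_T$,*

$$\left(N_T(\hat\theta-\theta),\ N_T'^{-1}\hat{\mathcal I}N_T^{-1}\right)\Rightarrow(\mathcal I^{-1/2}Z,\ \mathcal I),$$

*where $\mathcal I$ is almost surely positive definite and $Z\sim N(0,I_d)$ is independent of $\mathcal I$.*

The matrix $R$ may mix coefficients that converge at different rates. The two examples below are read off from the formula (A.5) for $\mathcal I$.

**Example 1 (From cointegration to spurious regression).** Let $g(x)=x^2$ and $\kappa=0$. Let $x_t$ be a random walk and $u_t=\rho u_{t-1}+e_t$, with independent standard normal innovations. The filtered regressor is $x_t^2-\rho x_{t-1}^2=(1-\rho)x_{t-1}^2+2x_{t-1}\epsilon_t+\epsilon_t^2$. For any sequence $\rho\in[0,1]$,

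$$\hat{\mathcal I}=(1+o_p(1))\Big\{(1-\rho)^2\sum_t\tilde g_t^2+4\sum_t(x_t-\bar x)^2\Big\},$$

where $\tilde g_t$ is the residual from regressing $x_t^2$ on $(1,x_t)$. The convergence rate is thus $(1-\rho)T^{3/2}+T$, so $\hat\theta$ is superconsistent even when $\rho=1$. Standard errors based on long-run variances keep only the first term in the braces. The second term matters as soon as $1-\rho=O(T^{-1/2})$, well before the errors have a local-to-unity root.

**Example 2 (No loss under cointegration).** Let $\mu_t$ be constant, and let $(u_t,\Delta z_t)$ follow a fixed stable VAR. Write $\Omega_{u.v}$ for the long-run covariance of $u_t$ given $\Delta z_t$. Then $\hat{\mathcal I}$ is asymptotically equivalent to $\sum_t\tilde g_t'\Omega_{u.v}^{-1}\tilde g_t$, where $\tilde g_t$ holds the residuals of the entries of $g(x_t)$ on the trends and $x_t$. This is the precision of the FM-SUR estimator of Wagner, Grabarczyk and Hong (2020) when $\beta$ is unrestricted. For $n=1$ it is also the precision of FM-OLS and FM-GLS.

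### 3.2 Efficiency

Let $\mathbb P_T\in\mathcal P_T$ have Gaussian innovations. Let $\mathcal Q_T(c)$ consist of the laws $\mathbb Q$ in the model (2.3) that share the initial observations, $\Sigma_{\epsilon\epsilon}$ and $\operatorname{Var}(e_t)$ with $\mathbb P_T$ and satisfy $\mathbb E_{\mathbb P_T}\log(d\mathbb P_T/d\mathbb Q)\le c$. For a bounded, continuous, nondecreasing function $\varphi\ge0$, define the risk of an estimator $\tilde\theta$ as

$$\operatorname{risk}(\tilde\theta,\mathbb Q)=\mathbb E_{\mathbb Q}\,\varphi\left((R\tilde\theta-R\theta_{\mathbb Q})'(R\hat{\mathcal I}^{-1}R')^{-1}(R\tilde\theta-R\theta_{\mathbb Q})\right).$$

**Theorem 2 (Local asymptotic minimaxity).**

*(a) For every sequence of estimators $\tilde\theta$ and every $c_T\to\infty$,*

$$\liminf_{T\to\infty}\sup_{\mathbb Q\in\mathcal Q_T(c_T)}\operatorname{risk}(\tilde\theta,\mathbb Q)\ge\mathbb E\varphi(\chi^2_j).$$

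*This remains true if the supremum is restricted to laws with $\operatorname{rank}\tilde A(1)\le\operatorname{rank}A(1)$.*

*(b) For every fixed $c$, $\ \sup_{\mathbb Q\in\mathcal Q_T(c)}\operatorname{risk}(\hat\theta,\mathbb Q)\to\mathbb E\varphi(\chi_j^2)$.*

A researcher who is told the cointegration rank therefore cannot improve on $\hat\theta$.

### 3.3 Testing the Cointegration Rank

Let $\operatorname{Tr}_q(\vartheta)$ be Johansen's trace statistic for the series $w_t(\vartheta)$. That is, it is the likelihood ratio statistic for $\operatorname{rank}\tilde A(1)\le q$ in (2.3) with $\vartheta$ held fixed. With $I(1)$ regressors that are not cointegrated among themselves, rank $n$ means that all $n$ polynomial relations cointegrate, and rank zero means that none does.

**Theorem 3 (Estimating $\theta$ costs nothing).** *For all $q<m$ and $c>0$,*

$$\sup_{\mathbb P\in\mathcal P_T}\mathbb E\left|\min\{\operatorname{Tr}_q(\hat\theta),c\}-\min\{\operatorname{Tr}_q(\theta),c\}\right|\to0.$$

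*In particular, suppose that $A(L)$ is fixed, that one is a semisimple eigenvalue of its companion matrix of multiplicity $m-q$, and that all other eigenvalues lie inside the unit circle. Then*

$$\operatorname{Tr}_q(\hat\theta)\Rightarrow\operatorname{tr}\left\{\int_0^1dW\,\tilde W'\Big(\int_0^1\tilde W\tilde W'\Big)^{-1}\int_0^1\tilde W\,dW'\right\},$$

*where $W$ is an $(m-q)$-dimensional standard Brownian motion and $\tilde W$ is its residual from projection on polynomials of degree at most $\kappa$.*

The limit is that of the linear model and does not depend on $g$. The first statement also covers local and fixed alternatives. The test thus has the same asymptotic power as Johansen's test with $\theta$ known.

### 3.4 The Boundary of Validity

**Theorem 4 (Sharpness).** *There are a polynomial $g$ and a sequence of Gaussian models satisfying Assumptions 1 and 2, with $\mu_t=0$, $\mathbb E|z_T|^2=O(T^2)$ and $\mathbb E|u_T|^2=T$, for which the statistic $LR$ with $R=I_d$ does not converge to $\chi^2_d$ under the null.*

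Hence $\delta_T$ cannot be replaced by a constant in either part of Assumption 3.

## 4 Conclusion

The curvature of a polynomial relation can be estimated efficiently, and tested with chi-square critical values, without first deciding whether the relation cointegrates or whether the regressors have unit roots. Cointegration can be tested afterwards with the usual tables.

The results have limits. The VAR has finite order, whereas Lin and Reuvers (2019) allow infinite order for stationary errors, and Assumption 1(b) is not needed in their setting. The linear coefficients, and hence turning points, require identifying restrictions and remain exposed to Elliott's critique. The results are asymptotic, and no finite-sample evidence is offered.

## Appendix A: Proofs of Main Theorems

It suffices to fix sequences $\mathbb P_T\in\mathcal P_T$ and $R=R_T$, and to show that every subsequence has a further subsequence along which the claims hold. I pass to subsequences without comment.

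**Normalization.** Premultiplying $w_t(\vartheta)$ by a fixed nonsingular block upper triangular matrix leaves all statistics unchanged. So assume $\Sigma=I$ and $\zeta_t=(e_t',\epsilon_t')'$. Assumption 3(b) then reads $\mathbb E|u_T+\Pi_1z_T|^2=o(T)$ for some matrix $\Pi_1$. Write $g_h=g(\cdot)h$ and define $m\times d$ matrices by

$$G_th=\binom{g_h(x_t)-g_h(\mu_t)-\nabla g_h(\mu_0)z_t}{0},\qquad H_t=A(L)G_t.$$

Note that $G_t=0$ for $t\le0$. Up to a trend of degree at most $\kappa$, the series $w_t(\theta+h)$ equals $w_t-G_th$ premultiplied by a block upper triangular matrix with identity diagonal blocks. Such a factor changes neither $\mathcal L$ nor the rank of $\tilde A(1)$. The terms dropped from $g$, once filtered, lie in the space over which (2.4) minimizes. So assume $w_t(\theta+h)=w_t-G_th$.

**Polynomials.** Write $\mathbf w_t=(w_t',\dots,w_{t-p+1}')'=F\mathbf w_{t-1}+E\zeta_t$. The matrix $[E,FE,\dots,F^{p-1}E]$ is bounded and block triangular with unit diagonal, so it has a bounded inverse. Hence so does $\Gamma=\operatorname{Var}(\mathbf w_T)$. Put $X_t=\Gamma^{-1/2}\mathbf w_t$. For $t\le T$ we have $\operatorname{Var}(X_t)\le I$, and $\mathbb E|X_t|^{4s+4}\le C$ by Rosenthal's inequality.

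Below, a *polynomial* is a polynomial $P(r,X,\epsilon)$ of degree at most $\kappa$ in $r$ and at most $s$ in $(X,\epsilon)$. It is identified with the sequence $P_t=P(t/T,X_{t-1},\epsilon_t)$. Define

$$\langle P,Q\rangle_T=\frac1T\sum_{t=1}^TP_t'Q_t,\qquad M_T(P)=\frac1{\sqrt T}\sum_{t=1}^TP_t'\zeta_t.$$

Let $\mathcal V$ be the space of $\mathbb R^m$-valued polynomials whose last $k$ coordinates do not involve $\epsilon$. It contains $Hh$ and the lags $L^jGh$, $0\le j\le p$. The VAR parameters correspond to the subspace

$$\mathcal T=\{\tau=c(r)+DX+\bar\Pi\zeta\},\qquad\bar\Pi=\begin{pmatrix}0&\Pi\\0&0\end{pmatrix}.$$

Let $\pi:\mathcal V\to\mathcal T$ be the projection that keeps only the monomials $r^a$, $X_i$ and $\epsilon_i$.

The first two lemmas use only Assumptions 1 and 2. They are proved in Appendix B.

**Lemma 1 (Slow and fast coordinates).** *There is a finite set $\Lambda$ of frequencies $\lambda=\lambda_T$ modulo $2\pi$, containing $0$ and closed under negation, such that $T|e^{i\lambda}-e^{i\lambda'}|\to\infty$ for distinct members. There are also matrices $S_T$, converging to a unitary matrix, such that $S_TX_t=((\xi^\lambda_t)_{\lambda\in\Lambda},f_t)$. Blocks may be empty, $\xi^{-\lambda}=\overline{\xi^\lambda}$, $f_t$ is real, and the following hold.*

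*(a) $\xi_t^\lambda=\mathbf a_\lambda\mathbf w_t$ with $|\mathbf a_\lambda|\le CT^{-1/2}$, and*

$$\xi^\lambda_t=e^{i\lambda}(I+C_{\lambda T}/T)\xi^\lambda_{t-1}+T^{-1/2}B_{\lambda T}\zeta_t.\tag{A.1}$$

*Here $(C_{\lambda T},B_{\lambda T})\to(C_\lambda,B_\lambda)$, and $\int_0^1e^{C_\lambda r}B_\lambda B_\lambda^*e^{C_\lambda^*r}dr=I$. In particular, the limit pair is controllable.*

*(b) $f_t=F_ff_{t-1}+\Psi_0\zeta_t$ with $F_f$ stable. The weights $\Psi_j=F_f^j\Psi_0$ satisfy $\sum_{j\ge0}\Psi_j\Psi_j'=I$, $\sum_{j\ge0}|\Psi_j|=o(\sqrt T)$, and $\sum_{j>l_T}|\Psi_j|^2\to0$ for some $l_T=o(T)$.*

*The recursions hold for any input sequence in place of $\zeta_t$.*

The shocks that drive the stochastic trends are

$$U_T^\lambda(r)=T^{-1/2}\sum_{t\le rT}e^{-i\lambda t}B_{\lambda T}\zeta_t.$$

They converge jointly to a Brownian motion $U=(U^\lambda)$. Call $P\in\mathcal V$ *neutral* if

$$T^{-1}\sum_{t\le rT}e^{-i\lambda t}B_{\lambda T}P_t\to_p0\quad\text{for all }r\in[0,1]\text{ and }\lambda\in\Lambda.\tag{A.2}$$

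Neutral polynomials form a subspace $\mathcal N$.

Let $Y^\lambda=\xi^\lambda$ for $\lambda\ne0$, and let $Y^0$ stack $\xi^0$ with $1,r,\dots,r^\kappa$. In the coordinates given by $\lim S_T$, write $\tau\in\mathcal T$ as $\sum_\lambda D_\lambda Y^\lambda+D_ff+\bar\Pi\zeta$. Let $\mathcal T_0$ be the subspace on which $B_\lambda D_\lambda=0$ for all $\lambda$. Let $\mathcal T_1$ consist of the real polynomials of the form $\sum_\lambda B_\lambda^*D_\lambda Y^\lambda$. Then $\mathcal T=\mathcal T_0\oplus\mathcal T_1$.

**Lemma 2 (Limit theory).** *Jointly, $(U_T,\langle\cdot,\cdot\rangle_T,M_T|_{\mathcal V})\Rightarrow(U,\langle\cdot,\cdot\rangle,M)$, and:*

*(a) The form $\langle\cdot,\cdot\rangle$ is $U$-measurable and almost surely positive definite. Moreover, $C^{-1}|P|^2\le\mathbb E\langle P,P\rangle_T\le C|P|^2$ for all polynomials $P$ and large $T$.*

*(b) Given $U$, the restriction of $M$ to $\mathcal N$ is centered Gaussian with covariance $\langle\cdot,\cdot\rangle$.*

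*(c) $\mathcal T_0\subset\mathcal N$, and $\mathcal T_1$ is orthogonal to $\mathcal N$ under $\langle\cdot,\cdot\rangle$. For $P\in\mathcal T_1$, the variable $\exp\{M(P)-\frac12\langle P,P\rangle\}$ is $U$-measurable with mean one.*

The next lemma is where nonlinearity and Assumption 3 enter. Define the polynomials

$$\Phi_h=\nabla g_h(x_t)-\nabla g_h(\mu_0),\qquad X[h]=\Gamma^{-1/2}(G_{t-1}',\dots,G_{t-p}')'h.$$

Thus $X[h]$ is the lagged normalized state that the VAR produces from the input $H_th$.

**Lemma 3 (The score is neutral).** *The following hold uniformly in $h$.*

*(a) If $v\in\mathcal V$ and $v-Gh-\bar\Pi\zeta$ does not involve $\epsilon$ for some $\Pi$, then $|\Phi_h|\le C|v|$. In particular, $|\Phi_h|\le C|Hh|$, so $Hh\neq0$ for $h\ne0$.*

*(b) $|Gh|=o(T)|Hh|$, and $|\pi(L^jGh)|=o(1)|\Phi_h|$ for $0\le j\le p$.*

*(c) $|X[h]|=o(\sqrt T)|Hh|$.*

*(d) Every limit of polynomials $Hh_T$ is neutral.*

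*Proof.* (a) The derivative of the first $n$ coordinates of $v$ with respect to $\epsilon$ is $\Phi_h+\Pi$. Differentiation is a bounded operator on a fixed finite-dimensional space, and $\Phi_h$ has no constant term. So $|\Phi_h|\le|\Phi_h+\Pi|\le C|v|$. Also $\Phi_h\neq0$ for $h\ne0$, because $g_h$ is not affine.

(b) Suppose Assumption 3(a) holds. Since $\mathbb E|z_t|^2$ increases with $t$, Lemma 2(a) shows that the polynomials $L^jz$ have norm $o(T)$. The nonzero block of $Gh$ is $\int_0^1\Phi_h(r,bX,b\epsilon)z\,db$. Hence $|Gh|\le C|\Phi_h||z|=o(T)|Hh|$. The nonzero block of $\pi(L^jGh)$ is $\Phi_h(-j/T,0,0)L^jz$, and $|\Phi_h(-j/T,0,0)|\le C|\Phi_h|/T$. This gives the second claim.

Suppose instead that Assumption 3(b) holds. Then $\pi(L^jGh)=0$. Let $\Theta_j$ be the impulse responses of $u_t+\Pi_1z_t$. The last $k$ rows of $G_t$ vanish, so the first $n$ rows equal $\sum_{j<t}\Theta_jH_{t-j}$. We have $\sum_{j<T}|\Theta_j|\le(T\,\mathbb E|u_T+\Pi_1z_T|^2)^{1/2}=o(T)$. Minkowski's inequality and Lemma 2(a) give $|Gh|=o(T)|Hh|$.

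(c) Lemma 2(a) gives $|L^jGh|\le C|Gh|$. By Lemma 1(a) and part (b), the slow coordinates of $X[h]$ have norm at most $CT^{-1/2}|Gh|=o(\sqrt T)|Hh|$. The fast coordinates are $\sum_j\Psi_jH_{t-1-j}h$, with norm at most $C\sum_j|\Psi_j|\,|Hh|=o(\sqrt T)|Hh|$.

(d) Let $\xi_t[h]$ solve (A.1) with input $H_th$, and put $\chi_t=e^{-i\lambda t}\xi_t[h]$. Summing the recursion gives

$$\frac1T\sum_{t\le N}e^{-i\lambda t}B_{\lambda T}H_th=\frac1{\sqrt T}\Big(\chi_N-\frac1TC_{\lambda T}\sum_{t<N}\chi_t\Big).$$

By (c), $\max_t\mathbb E|\chi_t|^2=o(T)|Hh|^2$. So the right side is $o_p(|Hh|)$. ∎

**The criterion.** Let superscripts $(1)$ and $(2)$ denote the first $n$ and last $k$ coordinates. The determinant of $\hat\Sigma(\vartheta)$ is the product of the residual determinants of the two blocks, when $x_t$ is added as a regressor to the first block. Now $A(L)w_t(\theta+h)=\zeta_t-H_th$, and the normalized lags of $w_t(\theta+h)$ are $X-X[h]$. So the possible residuals are $\zeta_t-v_t$, where

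$$v=v(h,\tau)=Hh+\tau-DX[h]-\bar\Pi Hh\in\mathcal V,\qquad\tau=c+DX+\bar\Pi\zeta\in\mathcal T.\tag{A.3}$$

Thus $\mathcal L(\theta+h)=\min_\tau\mathcal L(h,\tau)$, with

$$\mathcal L(h,\tau)=\sum_{i=1}^2T\log\det\Big(\frac1T\sum_t(\zeta_t-v_t)^{(i)}(\zeta_t-v_t)^{(i)\prime}\Big).$$

**Lemma 4 (Global identification).** *If $|v(h,\tau)|=O(T^{-1/2})$, then $|Hh|+|\tau|=O(T^{-1/2})$. If the latter holds, then $|v-Hh-\tau|=o(T^{-1/2})$.*

*Proof.* The polynomial $v-\tau$ is a combination of the $L^jGh$ with matrix coefficients of size at most $C(1+|\tau|)$. Lemma 3(a) applies to $v$. Applying $\pi$ to (A.3) and using Lemma 3(b) gives

$$|\tau|\le|v|+o(1)(1+|\tau|)|v|.$$

Hence $|\tau|=O(T^{-1/2})$. By Lemma 3(c),

$$|v-Hh-\tau|\le o(\sqrt T)\,|\tau|\,|Hh|=o(|Hh|).$$

This yields $|Hh|=O(T^{-1/2})$ and the second claim. ∎

Let $\mathcal R_T$ be the set of matrices $D$ for which the lag polynomial defined by $\tilde A(L)w_t=A(L)w_t-T^{-1/2}DX_{t-1}$ has $\operatorname{rank}\tilde A(1)\le q$. Write $D_\xi$ for the block of $D$ that multiplies $\xi^0$.

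**Lemma 5 (The rank constraint).** *There is a closed, possibly empty, set $\mathcal R$ that contains every limit point of every sequence $D_T\in\mathcal R_T$, and each of whose points is the limit of such a sequence. If $B_0D_\xi=0$, then $\mathcal R+D=\mathcal R$.*

*Proof.* Consider the $m$-dimensional space

$$\mathcal K_T=\left\{\left(\Gamma^{-1/2}(w',\dots,w')',\ \sqrt TA(1)w\right):w\in\mathbb R^m\right\}.$$

Then $D\in\mathcal R_T$ if and only if $\{X:(X,DX)\in\mathcal K_T\}$ has dimension at least $m-q$.

If $(X,b)\in\mathcal K_T$, then $X$ is a steady state under the constant input $b/\sqrt T$. By Lemma 1,

$$f=T^{-1/2}\sum_j\Psi_jb=o(|b|),\qquad T(1-e^{i\lambda})\xi^\lambda=e^{i\lambda}C_{\lambda T}\xi^\lambda+B_{\lambda T}b.$$

So every limit of points of $\mathcal K_T$ lies in

$$\mathcal K=\{(X,b):f=0,\ \xi^\lambda=0\text{ for }\lambda\ne0,\ C_0\xi^0+B_0b=0\}.$$

By controllability, $[C_0,B_0]$ has full row rank, so $\dim\mathcal K=m$. Hence $\mathcal K_T\to\mathcal K$.

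Define $\mathcal R$ by the same dimension condition, with $\mathcal K$ in place of $\mathcal K_T$. It depends on $D$ only through $B_0D_\xi$. Limit points of $\mathcal R_T$ lie in $\mathcal R$, by compactness of orthonormal frames. Conversely, let $D\in\mathcal R$, and take $m-q$ independent vectors $X_i$ with $(X_i,DX_i)\in\mathcal K$. Approximate these pairs by $(X_{iT},b_{iT})\in\mathcal K_T$, and choose $D_T\to D$ with $D_TX_{iT}=b_{iT}$. Then $D_T\in\mathcal R_T$. ∎

**Proof of Theorem 1.** Let $\hat P\in\mathcal V$ be the least squares fit of $\zeta_t$ on $\mathcal V$. By Lemma 2, $|\hat P|=O_p(T^{-1/2})$, so the residual covariance matrices $\hat\Sigma_i$ of the two blocks tend to identity matrices. Orthogonality of the residuals gives

$$\mathcal L(h,\tau)=\text{const}+\sum_{i=1}^2T\log\det(I+T^{-1}\hat\Sigma_i^{-1}\Upsilon_i),\qquad\Upsilon_i=\sum_t(\hat P-v)^{(i)}_t(\hat P-v)_t^{(i)\prime}.$$

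For positive semidefinite $\Upsilon$,

$$T\log(1+\operatorname{tr}\Upsilon/T)\le T\log\det(I+\Upsilon/T)\le\operatorname{tr}\Upsilon.$$

Hence $|v|=O_p(T^{-1/2})$ uniformly on the set $\{\mathcal L(h,\tau)\le\mathcal L(0,0)\}$. By Lemma 4, $|Hh|+|\tau|=O_p(T^{-1/2})$ on this set. With probability tending to one the set is therefore compact, and the restricted and unrestricted minimizers exist and lie in it.

Choose $N_T$ with $|N_Th|=\sqrt T|Hh|$. The maps $\sqrt THN_T^{-1}$ converge to an isometry $\mathsf H$ from $\mathbb R^d$ into $\mathcal V$. By Lemma 3, its range $\mathcal H$ lies in $\mathcal N$ and $\pi\mathsf H=0$. So $\mathcal H\cap\mathcal T=\{0\}$. By Lemmas 2 and 4, uniformly on compact sets of $(a,\tau)$,

$$\mathcal L(N_T^{-1}a,T^{-1/2}\tau)-\mathcal L(0,0)\Rightarrow\langle P,P\rangle-2M(P),\qquad P=\mathsf Ha+\tau.\tag{A.4}$$

The limit is strictly convex, so minimizers and minima converge.

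By Lemma 2(c), the $\mathcal T_1$ component of $\tau$ is minimized out separately and does not affect $a$. Let $\mathsf H^\perp$ be the residual from projecting $\mathsf H$ on $\mathcal T_0$, or equivalently on $\mathcal T$, under $\langle\cdot,\cdot\rangle$. It is $U$-measurable and takes values in $\mathcal N$. Therefore

$$N_T(\hat\theta-\theta)\Rightarrow\hat a=\mathcal I^{-1}M(\mathsf H^\perp),\qquad\mathcal I=\langle\mathsf H^\perp,\mathsf H^\perp\rangle.\tag{A.5}$$

Given $U$, Lemma 2(b) shows that $\hat a\sim N(0,\mathcal I^{-1})$.

Next consider (2.4). The estimated VAR parameters have $|\tau|=O_p(T^{-1/2})$, and $\hat\Sigma\to_pI$. By Lemma 3(c), $\hat A(L)Gh=Hh+o_p(|Hh|)$. With $\hat h=\hat\theta-\theta$, the regressors in (2.4) are the trends, $X-X[\hat h]$ and $\bar\Pi(\zeta-H\hat h)$, where $|X[\hat h]|+|H\hat h|=o_p(1)$. Hence $N_T'^{-1}\hat{\mathcal I}N_T^{-1}\Rightarrow\mathcal I$, jointly with (A.5).

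Finally, choose matrices $\bar R_T$ with orthonormal rows and the same row space as $RN_T^{-1}$, and let $\bar R_T\to\bar R$. Both $LR$ and $\mathcal W$ converge to $\hat a'\bar R'(\bar R\mathcal I^{-1}\bar R')^{-1}\bar R\hat a$. This is $\chi^2_j$ given $U$, and hence unconditionally. ∎

**Proof of Theorem 2.** The laws under consideration are indexed by $(h,\tau)$. Under such a law $\mathbb Q$, the residuals $\zeta_t-v_t$ are i.i.d. $N(0,I)$, and the map from the data to the residuals has unit Jacobian. So

$$\log\frac{d\mathbb Q}{d\mathbb P_T}=\sqrt TM_T(v)-\frac T2\langle v,v\rangle_T,\qquad\mathbb E_{\mathbb P_T}\log\frac{d\mathbb P_T}{d\mathbb Q}=\frac T2\mathbb E\langle v,v\rangle_T.$$

By Lemmas 2(a) and 4, bounded divergence is equivalent to a bounded local parameter $P=\mathsf Ha+\tau$. The likelihood ratio converges to $Z(P)=\exp\{M(P)-\frac12\langle P,P\rangle\}$, uniformly on bounded sets.

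(b) Take any sequence in $\mathcal Q_T(c)$, with local parameters converging to $P=P_0+P_1$, where $P_0\in\mathcal H\oplus\mathcal T_0$ and $P_1\in\mathcal T_1$. By Lemma 2, $Z(P)=Z(P_0)Z(P_1)$. The first factor has mean one given $U$, and the second is $U$-measurable with mean one. The sequence is therefore contiguous to $\mathbb P_T$.

By Le Cam's third lemma, the conditional law of $M(\mathsf H^\perp)$ given $U$ is shifted by $\langle\mathsf H^\perp,P_0\rangle=\mathcal Ia$. So $\hat a-a$ is again $N(0,\mathcal I^{-1})$ given $U$, and the risk converges to $\mathbb E\varphi(\chi_j^2)$.

(a) Use only local parameters $P\in\mathcal H\oplus\mathcal T_0$, with a $N(0,\sigma^2I)$ prior $\varpi$. These can be approached by laws that respect the rank restriction. Indeed, with $q=\operatorname{rank}A(1)$ we have $0\in\mathcal R_T$. By Lemma 5, the $X$-coefficient of every element of $\mathcal T_0$ lies in $\mathcal R$. Its nearest point in $\mathcal R_T$ converges to it, uniformly on bounded sets, and we use that point as the reduced-form coefficient.

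Bound the supremum from below by the Bayes risk over a large ball, change measure to $\mathbb P_T$, and minimize pointwise over the action. Apply Fatou's lemma and then enlarge the ball. The limit inferior is at least

$$\mathbb E\inf_b\int Z(P)\,\varphi\left((b-\bar Ra)'(\bar R\mathcal I^{-1}\bar R')^{-1}(b-\bar Ra)\right)\varpi(dP).$$

The measure $Z(P)\varpi(dP)$ is proportional to a normal law with $U$-measurable covariance, and its total mass has mean one given $U$. By Anderson's lemma, the infimum is attained when $b$ is the mean of $\bar Ra$ under this law. As $\sigma\to\infty$, the covariance of $a$ under this law tends to $\mathcal I^{-1}$. The bound therefore tends to $\mathbb E\varphi(\chi^2_j)$. ∎

**Proof of Theorem 3.** For $h\in\{0,\hat h\}$, regress $\zeta_t-H_th$ on the trends and $X-X[h]$. Let $T^{-1/2}\hat D_h$ be the coefficient of the latter, $\hat V_h$ its detrended sample second moment matrix, and $\hat\Sigma_h$ the residual covariance. Then

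$$\operatorname{Tr}_q(\theta+h)=\inf_{D\in\mathcal R_T}T\log\det\left(I+T^{-1}\hat\Sigma_h^{-1}(\hat D_h-D)\hat V_h(\hat D_h-D)'\right).$$

We have $|X[\hat h]|=o_p(1)$ and $\sqrt TH\hat h\Rightarrow\mathsf H\hat a$. So for both values of $h$, $\hat\Sigma_h\to_pI$ and $\hat V_h$ converges to the same positive definite matrix $V$. Moreover,

$$(\hat D_0,\hat D_{\hat h})\Rightarrow(D^\circ,D^\circ-D^\dagger),$$

where $D^\dagger$ is the $X$-coefficient in the projection of $\mathsf H\hat a$ on $\mathcal T$. Here I use that $\epsilon$ is orthogonal to $X$ and the trends under $\langle\cdot,\cdot\rangle$. This projection lies in $\mathcal T_0$, so $\mathcal R+D^\dagger=\mathcal R$ by Lemma 5.

By the set convergence in Lemma 5, the two statistics converge jointly in $[0,\infty]$ to the same limit,

$$\inf_{D\in\mathcal R}\operatorname{tr}\{(D^\circ-D)V(D^\circ-D)'\}.$$

This proves the first claim.

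In the special case, $\Lambda=\{0\}$, $C_0=0$ and $B_0B_0'=I_{m-q}$. Then $\mathcal R=\{D:B_0D_\xi=0\}$, and $W=U^0$ is a standard Brownian motion. The matrix $V$ is block diagonal with slow block $\int\tilde W\tilde W'$, and $B_0D^\circ_\xi=\int dW\,\tilde W'(\int\tilde W\tilde W')^{-1}$. Substitution gives the stated limit. ∎

**Proof of Theorem 4.** Take $n=p=1$, $k=6$, $\kappa=0$ and standard normal innovations. Split $x_t$ into $x_{1t},x_{2t}\in\mathbb R^3$, and let

$$\Delta u_t=e_t,\qquad\Delta x_{2t}=\epsilon_{2t},\qquad\Delta x_{1t}=bT^{-1/2}x_{2,t-1}+\epsilon_{1t}.$$

Let $g$ list all monomials in $x_1$ of degrees $2$ to $s$. The constants $b$ and $s$ will be chosen large. The stated variance orders hold. The processes $x_2/\sqrt T$ and $x_1/(bT)$ converge to a three-dimensional Brownian motion $B$ and its integral $\bar B$.

*Step 1: fitting the VAR alone.* Put $\Xi_T=\mathcal L(0,0)-\min_\tau\mathcal L(0,\tau)$. Its limit $\Xi$ is a $\chi^2_6$ variable plus $\operatorname{tr}\{\int dW\,Y'(\int YY')^{-1}\int Y\,dW'\}$. Here $W$ is the seven-dimensional limit of the partial sums of $\zeta_t$, and $Y=(1,W_1,B',\bar B')'$. The law of $\Xi$ does not depend on $(b,s)$.

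Its mean is finite. To see this, let $\tilde Y$ be the demeaned stochastic part of $Y$. For a unit vector $a$, the variable $\int(a'\tilde Y)^2$ is a weighted sum of infinitely many independent $\chi_1^2$ variables. By compactness, the $j$ largest weights are bounded away from zero uniformly in $a$. Hence $\sup_a\mathbb P(\int(a'\tilde Y)^2<\varepsilon)\le C_j\varepsilon^{j/2}$ for every $j$. For a matrix whose entries have all moments, this implies that the determinant has all negative moments (Nualart, 2006, Lemma 2.3.1). The stochastic integrals have all moments as well.

*Step 2: a lower bound for $LR$.* Regress $e_t$ on $\Delta g(x_t)$, call the coefficient $\tilde h$, and put $\tilde u_t=u_t-g(x_t)\tilde h$. Since $e$ is Gaussian and independent of $x$, moving from $(0,0)$ to $(\tilde h,0)$ lowers the criterion by an amount $\Xi_T'\Rightarrow\chi^2_d$. Adding $\tilde u_{t-1}$ as a regressor in the first equation lowers it further by at least

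$$\Xi''_T=\frac{(\tilde\sigma^2-\tilde u_T^2/T)^2}{4\tilde\sigma^2\,T^{-2}\sum_t\tilde u_{t-1}^2},\qquad\tilde\sigma^2=\frac1T\sum_t(\Delta\tilde u_t)^2\to_p1.$$

Thus $LR\ge\Xi_T'+\Xi_T''-\Xi_T$.

*Step 3: $\Xi_T''$ is large.* Given $x$, the variance of $\tilde u_t$ is the squared distance from the indicator of $\{1,\dots,t\}$ to the span of the columns of $\Delta g$. For a polynomial $P$,

$$T\Delta P\Big(\frac{x_{1t}}{bT}\Big)=\nabla P\Big(\frac{x_{1,t-1}}{bT}\Big)\Big(\frac{x_{2,t-1}}{\sqrt T}+\frac{\epsilon_{1t}}b\Big)+O_p(T^{-1}).$$

It follows that

$$\limsup_T\frac{\mathbb E\tilde u_{\lfloor rT\rfloor}^2}{T}\le\mathbb E\inf_P\int_0^1\Big\{\big(1_{[0,r]}-(P\circ\bar B)'\big)^2+b^{-2}|\nabla P(\bar B)|^2\Big\},\tag{A.6}$$

where $P$ ranges over the span of the entries of $g$ and the prime is the time derivative.

Almost surely, the velocity $B$ of the curve $\bar B$ does not vanish on $(0,1]$. The curve is also injective. Indeed, $\bar B(r)-\bar B(r')$ is a Lipschitz map from two dimensions into three, with locally bounded density off the diagonal, so a covering argument shows that it has no zero there.

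Every $C^1$ function on $[0,1]$ that vanishes near $0$ is therefore the restriction to the curve of a $C^1$ function that vanishes near the origin. The latter can be approximated in $C^1$ by polynomials with no affine part. So the infimum in (A.6), which is at most one, tends to zero almost surely as $b,s\to\infty$. By dominated convergence, for any $c$ we can choose $b$ and $s$ such that $\liminf_T\mathbb P(\Xi_T''>c)\ge1/2$.

If $LR\Rightarrow\chi^2_d$, take a joint subsequential limit in the inequality of Step 2, and then take expectations. This gives $c/2\le\mathbb E\Xi$, which is false for large $c$. ∎

## Appendix B: Additional Proofs

**Proof of Lemma 1.** Arrange that $T(1-|\rho_i|)$ converges in $[-K,\infty]$ for each eigenvalue $\rho_i$ of $F$. Call $\rho_i$ *slow* if the limit is finite and *fast* otherwise. Group the slow eigenvalues into clusters, so that $T|\rho_i-\rho_j|$ is bounded within clusters and diverges between them.

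Give each cluster a frequency $\lambda$ with $T|\rho_i-e^{i\lambda}|$ bounded. Use opposite frequencies for conjugate clusters, and $0$ or $\pi$ for self-conjugate ones. Add $0$ to $\Lambda$ if it is absent. The space of row vectors is the direct sum of the left generalized eigenspaces of the clusters and of the fast eigenvalues.

*Slow blocks.* Let $a$ belong to the space of a cluster, and put $\psi_j=e^{-i\lambda j}aF^jE$. With $\Delta$ now the forward difference,

$$\prod_i(T\Delta-c_i)\psi=0,\qquad c_i=T(e^{-i\lambda}\rho_i-1),$$

and the $c_i$ converge. The vector $(\psi_j,T\Delta\psi_j,\dots)$, with as many entries as the cluster has roots, is therefore propagated by $I+\mathcal C_T/T$, with convergent companion matrices $\mathcal C_T$. The limit is a linear differential equation, and a solution of it vanishes on $[0,1]$ only if its initial vector is zero. Hence

$$\max_{j\le T}\left(|\psi_j|^2+|T\Delta\psi_j|^2\right)\le\frac CT\sum_{j<T}|\psi_j|^2=\frac CT\,a\Gamma a^*.\tag{B.1}$$

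Let the rows of $\mathbf a_\lambda$ be a basis of this space with $\mathbf a_\lambda\Gamma\mathbf a_\lambda^*=I$, chosen compatibly with conjugation. Define $C_{\lambda T}$ by $\mathbf a_\lambda F=e^{i\lambda}(I+C_{\lambda T}/T)\mathbf a_\lambda$, and put $B_{\lambda T}=\sqrt T\mathbf a_\lambda E$. This gives (A.1).

The matrices $\boldsymbol\psi_j=e^{-i\lambda j}\mathbf a_\lambda F^jE$ satisfy $\sum_{j<T}\boldsymbol\psi_j\boldsymbol\psi_j^*=I$ and $T\Delta\boldsymbol\psi_j=C_{\lambda T}\boldsymbol\psi_j$. By (B.1), $C_{\lambda T}$ and $B_{\lambda T}$ are bounded. Passing to the limit gives the integral identity. Finally, (B.1) for $j<p$ and the bounded inverse of $[E,\dots,F^{p-1}E]$ give $|\mathbf a_\lambda|\le CT^{-1/2}$.

*Fast block.* Put $\gamma=1-\max|\rho_i|$ over the fast eigenvalues, so that $T\gamma\to\infty$. For $a$ in the fast space, each entry of $\sum_jaF^jE\,z^j$ has the form $P(z)/\prod_i(1-\rho_iz)$, where the degree of $P$ is less than the number of fast eigenvalues. This space of functions has the Takenaka–Malmquist basis

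$$\frac{\sqrt{1-|\rho_i|^2}}{1-\rho_iz}\prod_{l<i}\frac{z-\bar\rho_l}{1-\rho_lz},$$

whose coefficient sequences are orthonormal in $\ell^2$.

On the unit circle, each factor in the product has modulus one and derivative at most $2/\gamma$ in modulus. Its coefficients have $\ell^1$ norm at most $3$. So the coefficients $b_j$ of each basis function satisfy

$$\sum_j|b_j|\le C\gamma^{-1/2},\qquad\sum_jj^2|b_j|^2\le C\gamma^{-2}.$$

Choose a real basis of the fast space with $\sum_j\Psi_j\Psi_j'=I$. Part (b) follows with $l_T=\lceil(T/\gamma)^{1/2}\rceil$.

*Orthogonality.* At time $T$, the covariance between distinct slow blocks is $O(1/(T|e^{i\lambda}-e^{i\lambda'}|))$, by (B.1) and summation by parts. The covariance between a slow block and the fast block is $O(T^{-1/2}\sum_j|\Psi_j|)$. Hence $S_TS_T^*=\operatorname{Var}(S_TX_T)\to I$. ∎

**Lemma 6 (Nondegeneracy).** *Let $\phi=\sum_{j=0}^N\Theta_j\zeta_j$ with $\sum_j\Theta_j\Theta_j'=I$. Then $\mathbb E|Q(\phi)|^2\ge C^{-1}|Q|^2$ for all polynomials $Q$ in $\phi$ of degree at most $s$, where $C$ does not depend on $N$ or the $\Theta_j$.*

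*Proof.* Let $Q$ have degree $a\le s$ and top homogeneous part $Q_a$. Consider the $L^2$ distance from $Q(\phi)$ to the polynomials in $(\zeta_0,\dots,\zeta_N)$ of total degree less than $a$. By independence, its square is a sum over the multihomogeneous components of $Q_a(\phi)$. Each term is a squared tensor product norm, built from the corresponding distances for a single $\zeta_j$.

By Assumption 1(a), each single-vector norm is at least a constant times its value under the standard normal law. At most $s$ factors have positive degree. So the whole distance is at least a constant times its Gaussian value.

For Gaussian $\zeta_j$ we have $\phi\sim N(0,I)$, and the distance is the norm of the top Hermite component of $Q(\phi)$. This is at least $C^{-1}|Q_a|$. Hence $|Q_a|\le C\|Q(\phi)\|_{L^2}$. Since $\|Q_a(\phi)\|_{L^2}\le C|Q_a|$, we can subtract $Q_a$ and repeat. ∎

**Proof of Lemma 2.** The Lindeberg functional central limit theorem gives $U_T\Rightarrow U$. Here $U^\lambda=B_\lambda W_\lambda$, where $W_\lambda$ is a standard Brownian motion, real for $\lambda\in\{0,\pi\}$ and complex otherwise. The $W_\lambda$ are independent apart from $W_{-\lambda}=\overline{W_\lambda}$. By (A.1), the processes $J_T^\lambda(t/T)=e^{-i\lambda t}\xi_t^\lambda$ converge jointly to the solutions of

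$$dJ^\lambda=C_\lambda J^\lambda dr+dU^\lambda,\qquad J^\lambda(0)=0.$$

(a) Put $\phi_t=(f_{t-1}',\epsilon_t')'$, and let $\phi_t^\gamma$ be a monomial of degree at most $2s$. By Lemma 1(b) and Rosenthal's inequality, for $t>l_T+1$ it is uniformly within $o(1)$ in $L^2$ of a stationary $(l_T+1)$-dependent sequence with bounded variance. Let $\nu_\gamma$ be the limit of its mean. Since $l_T=o(T)$,

$$T^{-1}\sum_{t\le rT}e^{i\omega t}(\phi_t^\gamma-\nu_\gamma)\to_p0$$

for every $r$ and every sequence of frequencies $\omega$.

A monomial in the slow coordinates is $\xi_t^\alpha=e^{i\omega_\alpha t}J_T(t/T)^\alpha$, where $\omega_\alpha\in(-\pi,\pi]$ is an integer combination of the frequencies modulo $2\pi$. The limit $J$ is continuous, so $J_T$ can be approximated uniformly by step functions. This gives, jointly for all monomials,

$$\frac1T\sum_{t\le rT}(t/T)^a\xi_{t-1}^\alpha\phi_t^\gamma\Rightarrow\begin{cases}\nu_\gamma\int_0^rv^ae^{ib_\alpha v}J(v)^\alpha dv&\text{if }T\omega_\alpha\to b_\alpha\in\mathbb R,\\[2pt]0&\text{if }T|\omega_\alpha|\to\infty.\end{cases}\tag{B.2}$$

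The same argument applies with an extra factor $e^{-i\lambda t}$. This proves convergence and $U$-measurability.

By Lemma 6, the moment matrix $(\nu_{\gamma+\gamma'})_{|\gamma|,|\gamma'|\le s}$ is positive definite. It therefore suffices to prove positive definiteness on polynomials $\sum_\alpha p_\alpha(r)\xi^\alpha$. Partition the indices $\alpha$ into classes within which $T|e^{i\omega_\alpha}-e^{i\omega_{\alpha'}}|$ stays bounded. By (B.2), the limit form is a sum over classes of terms

$$\int_0^1\Big|\sum_\alpha e^{ib_\alpha'r}p_\alpha(r)J(r)^\alpha\Big|^2dr,\qquad b_\alpha'\in\mathbb R.$$

The functions $(r,\xi)\mapsto e^{ib'_\alpha r}r^a\xi^\alpha$ are linearly independent. So there are distinct times $r_1,\dots,r_N>0$ at which their evaluation determinant is a nonzero polynomial in $(\xi_1,\dots,\xi_N)$. By controllability, $(J(r_1),\dots,J(r_N))$ has a density in its real coordinates. The determinant is thus nonzero almost surely, which proves positive definiteness.

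The lower bound on $\mathbb E\langle P,P\rangle_T$ follows from Fatou's lemma applied to the smallest eigenvalue of the form. The upper bound follows from the moment bounds.

(b) In each period, reveal $\epsilon_t$ before $e_t$. For $P\in\mathcal V$, the block $P_t^{(2)}$ is known before $\epsilon_t$, and $P_t^{(1)}$ is known before $e_t$. By Assumption 1(b), the partial sums of $M_T(P)$ and the process $U_T$ are martingales with two increments per period. The predictable bracket of $M_T(P)$ and $M_T(Q)$ is $T^{-1}\sum_{t\le rT}P_t'Q_t$. The bracket of $M_T(P)$ and $U_T^\lambda$ is the sum in (A.2).

The increments have fourth moments of order $T^{-2}$. By Burkholder's inequality, the processes are tight with continuous limits and have uniformly integrable squares. Any limit $(U,M)$ is therefore a continuous martingale whose brackets are the limits in (B.2).

Let $P\in\mathcal N$. The limit process $M_r=M_r(P)$ is orthogonal to $U$, and its bracket $V_r$ is $U$-measurable. Stop $\exp(iM_r+V_r/2)$ when $V_r$ reaches $c$. The result is a bounded martingale orthogonal to $U$. Every bounded $U$-measurable variable $Y$ is a constant plus a stochastic integral with respect to $U$. Taking $Y$ to vanish outside $\{V_1<c\}$ gives

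$$\mathbb E[Ye^{iM_1+V_1/2}]=\mathbb EY.$$

Hence $\mathbb E[e^{iM_1}\mid U]=e^{-V_1/2}$. By linearity in $P$, this proves (b).

(c) Substitute $\tau\in\mathcal T_0$ into (A.2). The terms in $f$, $\epsilon$ and $Y^{\lambda'}$ with $\lambda'\ne\lambda$ vanish in the limit by (B.2). The term in $Y^\lambda$ vanishes because $B_\lambda D_\lambda=0$. So $\mathcal T_0\subset\mathcal N$.

Now let $P=\sum_\lambda B_\lambda^*D_\lambda Y^\lambda\in\mathcal T_1$. For any $Q\in\mathcal V$,

$$\langle P,Q\rangle_T=\sum_\lambda\frac1T\sum_t(Y_{t-1}^{\lambda})^*D_\lambda^*B_\lambda Q_t+o_p(1).$$

The sequence $e^{-i\lambda t}Y_t^\lambda$ converges to a continuous process. Approximating it by step functions and using (A.2) shows that the limit is zero for neutral $Q$.

The same approximation, together with the martingale isometry, identifies $M(P)$ as an Itô integral with respect to $U$. Its integrand is affine in $J$, so it is bounded by a constant times one plus the running supremum of $|U|$. The stochastic exponential of such an integral has mean one (Karatzas and Shreve, 1991, Corollary 3.5.16). ∎
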